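\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsopn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[On a conjecture of Rogers and Shephard]{A direct proof of a conjecture of Rogers and Shephard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52A40, 52A38}
\keywords{convex hull, volume inequality, translation, reflection, ellipsoid, Knothe map.}

\begin{abstract}
In this note we give a short, self-contained proof that ellipsoids, and only they, minimize the largest
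relative volume of the convex hull of a convex body and a translate meeting it.
We use neither symmetrization nor Petty's projection inequality: an average over the sphere reduces the
statement, including the case of equality, to the inequality $t+1/t\geq 2$.
We also deduce the corresponding theorem for reflections about a point.
\end{abstract}

\maketitle

\section{Introduction}

The study of the volume of the convex hull of two convex bodies goes back to F\'ary and R\'edei \cite{FR50},
and to Rogers and Shephard \cite{RS58}. Two of the extremal problems in \cite{RS58} concern the following quantities,
for which we use the notation of G.Horv\'ath and L\'angi \cite{GL14}.

\begin{defi}
If $K$ is a convex body in $\R^n$, we put
\begin{align*}
c^{tr}(K)&=\frac{\max\{\vol(\conv(K\cup(z+K))) : z\in K-K\}}{\vol(K)},\\
c_0(K)&=\frac{\max\{\vol(\conv(K\cup(2x-K))) : x\in K\}}{\vol(K)}.
\end{align*}
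\end{defi}

The conditions $z\in K-K$ and $x\in K$ say exactly that the two copies of $K$ intersect.

Rogers and Shephard proved by Steiner symmetrization that balls minimize both quantities, and conjectured that
ellipsoids are the only minimizers. This can be derived from the work of Martini and Mustafaev \cite{MM06} on
measures in normed spaces, and the case of translates is the main theorem of \cite{GL14}.
The proof in \cite{GL14} passes to centrally symmetric bodies by means of Steiner symmetrization and a lemma from \cite{MM06},
and then applies Petty's projection inequality \cite{P71} with its equality case.
The first step can be replaced by the Brunn--Minkowski inequality, since an upper bound on $c^{tr}(K)$ places $K-K$ in
a dilate of the polar projection body of $K$ (cf. \cite{GL22} for this connection).
This is the shortest derivation we know of, but it leaves the whole difficulty to Petty's inequality.
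The proofs of that inequality known to us, including the short one of Milman and Yehudayoff \cite{MY23},
rest in turn on symmetrization and a limiting argument, and need a further characterization of ellipsoids
for the case of equality.

Our aim is to give a proof that needs none of these results, nor the Brunn--Minkowski inequality.
We parametrize $K$ by the unit ball, and average over the translations determined by the images of antipodal points.
The divergence theorem bounds this average from below by integrals of ratios $a(\theta)/a(\omega)$ against a
nonnegative symmetric weight, and it remains to apply $t+1/t\geq2$.
In the case of equality, the square of the support function of $K$ turns out to be a quadratic form.

Several ingredients are borrowed. The parametrization is due to Knothe \cite{K57}, and its combination with the
divergence theorem is Gromov's proof of the isoperimetric inequality \cite{G86}.
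Averaging over a parametrization of the boundary is the idea of Sas's proof \cite{S39} of his theorem on inscribed polygons,
and moments of parallel sections are used to recognize ellipsoids in \cite{KMY17}, for instance.
The step that we have not found in the literature is to apply the hemispherical transform to Knothe's map (Lemma~\ref{lem:key}).

In Section~\ref{sec:minima} we prove the conjecture for translates (Theorem~\ref{thm:translate}), and deduce from it the one
for reflections (Theorem~\ref{thm:reflection}). In Section~\ref{sec:remarks} we show that the same computation also gives Petty's inequality.

Throughout, $n\geq 2$, $\K_n$ is the family of convex bodies in $\R^n$, and $v_n$ is the volume of the $n$-dimensional unit ball.
The origin is $o$, the standard basis is $e_1,\ldots,e_n$, and $x'=(x_1,\ldots,x_{n-1})$ for $x\in\R^n$. We call the direction of $e_n$ \emph{vertical}.
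We write $B$ for the \emph{open} unit ball, and $S=\{\theta\in\Sph^{n-1}:\theta_n\neq0\}$ for the set of endpoints of its vertical chords.
Integrals over $S$ and over $\bd K$ are taken with respect to surface area, and $\nu$ is the outer unit normal.
Finally, $K|z^\perp$ is the orthogonal projection of $K$ along $z\neq o$, and we set $b_K(z)=|z|\vol_{n-1}(K|z^\perp)$ and $b_K(o)=0$.
Cauchy's projection formula (cf. \cite{G06}) states that
\begin{equation}\label{eq:cauchy}
b_K(z)=\frac12\int_{\bd K}|\langle z,\nu\rangle|.
\end{equation}

\section{The minima of $c^{tr}(K)$ and $c_0(K)$}\label{sec:minima}

\begin{theorem}\label{thm:translate}
Every $K\in\K_n$ satisfies $c^{tr}(K)\geq 1+\frac{2v_{n-1}}{v_n}$, and equality holds precisely for ellipsoids.
\end{theorem}

Since $c^{tr}$ is affine invariant, we assume that $\vol(K)=v_n$ and that the centroid of $K$ is $o$.
Passing from $K$ to $\conv(K\cup(z+K))$ lengthens each chord parallel to $z$ by $|z|$. Hence
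\[
c^{tr}(K)=1+\frac{M}{v_n},\qquad\hbox{where } M=\max\{b_K(x-y):x,y\in K\}.
\]
For the unit ball $M=2v_{n-1}$, so ellipsoids give equality.
We have to show that $M\geq2v_{n-1}$ always holds, and that $M=2v_{n-1}$ only for ellipsoids.
First we recall two classical constructions.

\medskip
\emph{Knothe's map.}
For $x\in B$, define $\phi_1(x),\ldots,\phi_n(x)$ successively as follows: the hyperplane $\{y_k=\phi_k(x)\}$ divides the volume of the section
$\{y\in K: y_i=\phi_i(x)\hbox{ for } i<k\}$ in the same ratio as $\{y_k=x_k\}$ divides that of $\{y\in B:y_i=x_i\hbox{ for }i<k\}$.
Then $\phi=(\phi_1,\ldots,\phi_n)$ is a homeomorphism of $B$ onto $\inter K$, and $\phi_k$ depends only on $x_1,\ldots,x_k$.

For $y\in\inter K$, let $p_k(y)$ be the $(n-k)$-dimensional volume of the set of points of $K$ that have the same first $k$ coordinates as $y$,
and define $q_k$ in the same way for $B$. These functions are positive and continuous, $p_0=q_0=v_n$ and $p_n=q_n=1$.
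Differentiating the relation that defines $\phi_k$, we obtain
\[
a_k(x):=\partial_k\phi_k(x)=\frac{q_k(x)}{q_{k-1}(x)}\cdot\frac{p_{k-1}(\phi(x))}{p_k(\phi(x))}.
\]
Thus each $a_k$ is positive, continuous and independent of $x_n$, and $a_1a_2\cdots a_n=1$.
Substituting one variable at a time in an iterated integral, we see that $\phi$ preserves volume.
On every vertical chord of $B$, the map $\phi$ is affine and the $a_k$ are constant.
We extend all functions that are affine on the vertical chords to the endpoints, that is, to $S$. Note that $\phi(S)\subset K$.

\medskip
\emph{The hemispherical transform.}
For an integrable function $f$ on $S$, let
\[
Hf(\omega)=\int_S\sgn\langle\theta,\omega\rangle\,f(\theta)\dif\theta\qquad(\omega\in\Sph^{n-1}).
\]
The function $Hf$ is continuous by dominated convergence, and $H(f\circ R)=(Hf)\circ R$ for every orthogonal map $R$.
Define a symmetric, nonnegative weight on $S\times S$ by
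\[
w(\theta,\omega)=\begin{cases}|\theta_n\omega_n| & \hbox{if } |\langle\theta',\omega'\rangle|<|\theta_n\omega_n|,\\ 0&\hbox{otherwise.}\end{cases}
\]
Outside a null set of points $\theta$, this is the mean of the values of $\theta_n\omega_n\sgn\langle\theta,\omega\rangle$ at
$(\theta',\theta_n)$ and at $(\theta',-\theta_n)$. So, if $a$ depends only on $\theta'$ and $\theta_na$ is integrable, then
\begin{equation}\label{eq:weight}
\omega_n\,H(\theta_na)(\omega)=\int_Sw(\theta,\omega)\,a(\theta)\dif\theta .
\end{equation}
By symmetry and (\ref{eq:cauchy}), $\int_S\sgn\langle\theta,\omega\rangle\,\theta\dif\theta=2v_{n-1}\omega$.
Hence, taking $a=1$,
\begin{equation}\label{eq:mass}
\int_S\int_Sw(\theta,\omega)\dif\theta\dif\omega=2v_{n-1}\int_S\omega_n^2\dif\omega=2v_{n-1}v_n.
\end{equation}

Now let $F=(H\phi_1,\ldots,H\phi_n)$ on $S$, and extend $F$ affinely along the vertical chords to a continuous map on $B$.

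\begin{lemma}\label{lem:key}
The function $F_k$ depends only on $x_1,\ldots,x_k$. The derivative $\partial_kF_k$ exists on $B$, is continuous and independent of $x_n$, and
\begin{equation}\label{eq:key}
\omega_n^2\,\partial_kF_k(\omega)=\int_Sw(\theta,\omega)\,a_k(\theta)\dif\theta\qquad(\omega\in S).
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi_k$ is invariant under the orthogonal maps fixing $e_1,\ldots,e_k$. Hence so is $H\phi_k$, which gives the first claim.
Set $g(\theta)=\theta_na_k(\theta)$. By (\ref{eq:weight}) and the continuity of $Hg$, it suffices to show that $g$ is integrable and
\begin{equation}\label{eq:commute}
\omega_n\,\partial_kF_k(\omega)=Hg(\omega).
\end{equation}

If $k=n$, then $g$ and $\omega_n\partial_nF_n$ are the odd parts of $\phi_n$ and $H\phi_n$, respectively, with respect to the reflection about $e_n^\perp$.
Thus $g$ is bounded, and (\ref{eq:commute}) holds because $H$ commutes with this reflection.

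Let $k<n$. We have $\int_S|g|=2\int_{|x'|<1}a_k\dif x'<\infty$, since the integral of $a_k$ on a chord parallel to $e_k$ is at most the diameter of $K$.
Let $R_t$ be the rotation that replaces $(x_k,x_n)$ by $(x_k\cos t+x_n\sin t,\,x_n\cos t-x_k\sin t)$.
As $\phi_k$ is a bounded, increasing $C^1$ function of $x_k$, the fundamental theorem of calculus gives
\[
\phi_k(R_t\theta)-\phi_k(\theta)=\int_0^tg(R_s\theta)\dif s\qquad\hbox{whenever }\theta,R_t\theta\in S.
\]
Applying $H$ and Fubini's theorem, we get $F_k(R_t\omega)-F_k(\omega)=\int_0^tHg(R_s\omega)\dif s$.
Here $R_t\omega$ has the same first $k-1$ coordinates as $\omega$, and its $k$th coordinate has derivative $\omega_n\neq0$ at $t=0$.
Differentiation at $t=0$ therefore yields (\ref{eq:commute}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translate}]
Consider the continuous vector field $V=F\circ\phi^{-1}$ on $\inter K$. We estimate the integral of its divergence from both sides.

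If $y=\phi(x)$ moves parallel to $e_k$, then $x_1,\ldots,x_{k-1}$ stay fixed and $\dif y_k=a_k\dif x_k$.
So, by Lemma~\ref{lem:key}, $(\partial_kV_k)\circ\phi=\partial_kF_k/a_k$, which is continuous, nonnegative and independent of $x_n$.
For any nonnegative function $f$ independent of $x_n$ we have $\int_Bf=\int_S\omega_n^2f\dif\omega$, because the vertical chord ending at $\omega$
has length $2|\omega_n|$, and $\dif x'=|\omega_n|\dif\omega$ on both hemispheres.
As $\phi$ preserves volume, (\ref{eq:key}) gives
\begin{equation}\label{eq:div}
\int_{\inter K}\dive V=\sum_{k=1}^n\int_S\int_Sw(\theta,\omega)\,\frac{a_k(\theta)}{a_k(\omega)}\dif\theta\dif\omega .
\end{equation}

On the other hand, let $z(\theta)=\phi(\theta)-\phi(-\theta)\in K-K$. For $\omega\in S$ we have
$F(\omega)=\frac12\int_S\sgn\langle\theta,\omega\rangle\,z(\theta)\dif\theta$, and every value of $V$ is a convex combination of two such vectors. Hence
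\[
\langle V(y),u\rangle\leq\frac12\int_S|\langle z(\theta),u\rangle|\dif\theta\qquad(y\in\inter K,\ u\in\R^n).
\]
We apply the divergence theorem on $\lambda K$, where $0<\lambda<1$. It requires only the continuity of $V_k$ and $\partial_kV_k$,
as one integrates $\partial_kV_k$ along the chords parallel to $e_k$. Using (\ref{eq:cauchy}), we obtain
\[
\int_{\lambda K}\dive V=\int_{\bd(\lambda K)}\langle V,\nu\rangle\leq\lambda^{n-1}\int_Sb_K(z(\theta))\dif\theta\leq nv_nM .
\]

Let $\lambda\to1$. By monotone convergence, (\ref{eq:div}), the symmetry of $w$ and (\ref{eq:mass}),
\begin{equation}\label{eq:final}
nv_nM\geq\sum_{k=1}^n\int_S\int_S\frac{w(\theta,\omega)}{2}\left(\frac{a_k(\theta)}{a_k(\omega)}+\frac{a_k(\omega)}{a_k(\theta)}\right)\dif\theta\dif\omega\geq2nv_{n-1}v_n .
\end{equation}
Thus $M\geq2v_{n-1}$.

Assume that $M=2v_{n-1}$. Then (\ref{eq:final}) and continuity show that $a_1(\theta)=a_1(\omega)$ on the open set where $w>0$.
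Since $w(\theta,e_n)=|\theta_n|>0$ for all $\theta\in S$, the function $a_1$ is constant, that is, $\phi_1(x)=\alpha x_1+\beta$ with $\alpha>0$.
Here $\beta v_n=\int_B\phi_1=\int_Ky_1\dif y=0$. So the support function of $K$ satisfies $h_K(e_1)=\alpha$, while
$\int_Ky_1^2\dif y=\alpha^2\gamma$, where $\gamma=\int_Bx_1^2\dif x$.
The orthonormal basis was arbitrary, and therefore
\[
h_K(u)^2=\frac1\gamma\int_K\langle y,u\rangle^2\dif y\qquad\hbox{for every } u\in\Sph^{n-1}.
\]
The right-hand side is a positive definite quadratic form in $u$, so $K$ is an ellipsoid.
\end{proof}

We turn to reflections. Here we use the Brunn--Minkowski inequality (cf. \cite{G06}) in the following form:
if $P\in\K_m$ and $0\leq t\leq1$, then $\vol_m((1-t)P+t(-P))\geq\vol_m(P)$.
Representing convex hulls as projections of a body of one more dimension is a device from \cite{RS58}.

\begin{theorem}\label{thm:reflection}
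Every $K\in\K_n$ satisfies $c_0(K)\geq c^{tr}(K)$. Consequently, $c_0(K)\geq1+\frac{2v_{n-1}}{v_n}$, and equality holds precisely for ellipsoids.
\end{theorem}

\begin{proof}
Let $Q=\conv((K\times\{0\})\cup((-K)\times\{1\}))\subset\R^{n+1}$, and let $\Sigma$ be the boundary of $Q$ without its two bases.
Then $\ell(\zeta)=\frac12\int_\Sigma|\langle\zeta,\nu\rangle|$ is a seminorm on $\R^{n+1}$.
The projection of $Q$ onto $\R^n\times\{0\}$ along $(2x,-1)$ is $\conv(K\cup(2x-K))$. Thus, by (\ref{eq:cauchy}),
\[
\vol(\conv(K\cup(2x-K)))=b_Q(2x,-1)=\vol(K)+\ell(2x,-1).
\]
Let $x,y\in K$ be distinct, $z=x-y$ and $P=K|z^\perp$. The bases contribute nothing to $b_Q(2z,0)$, and
the section of $Q|(z,0)^\perp$ at height $t$ is $(1-t)P+t(-P)$. Hence
\begin{align*}
\ell(2x,-1)+\ell(2y,-1)&\geq\ell(2z,0)=b_Q(2z,0)\\
&=2|z|\int_0^1\vol_{n-1}((1-t)P+t(-P))\dif t\geq2b_K(z).
\end{align*}
So reflection about one of $x$ and $y$ gives a convex hull of volume at least $\vol(K)+b_K(x-y)$, which proves that $c_0(K)\geq c^{tr}(K)$.
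The reflected copies of an ellipsoid are its translates, so for ellipsoids $c_0(K)=c^{tr}(K)$. The rest follows from Theorem~\ref{thm:translate}.
\end{proof}

\section{Remarks and questions}\label{sec:remarks}

We first note that the result quoted in \cite{GL14} comes out of the same computation.

\begin{remark}
Petty's projection inequality states that
\[
\vol(K)^{n-1}\vol(\{z:b_K(z)\leq1\})\leq\left(\frac{v_n}{v_{n-1}}\right)^n,
\]
with equality precisely for ellipsoids. The left-hand side is affine invariant, and balls give equality.
Normalize $K$ as before, and choose $\mu>0$ so that $L=\{z:b_K(z)\leq\mu\}$ has volume $v_n$. The inequality then reads $\mu\geq v_{n-1}$.

Construct $\phi$, $a_k$, $F$ and $z$ from $L$, and let $\psi$ be Knothe's map for $K$, with $\tilde a_k=\partial_k\psi_k$.
Since $z(\theta)\in2L$, the two estimates above, applied to $V=F\circ\psi^{-1}$, give
\[
2nv_n\mu\geq\int_S\int_Sw(\theta,\omega)\sum_{k=1}^n\frac{a_k(\theta)}{\tilde a_k(\omega)}\dif\theta\dif\omega .
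\]
The product of the $n$ ratios is $1$, so their sum is at least $n$, and (\ref{eq:mass}) yields $\mu\geq v_{n-1}$.
In the case of equality every ratio equals $1$ wherever $w>0$. Taking $\theta=e_n$, we find that $\tilde a_1$ is constant for every choice of the basis,
and $K$ is an ellipsoid as before.
\end{remark}

\begin{remark}
G.Horv\'ath and L\'angi \cite[Theorem 4]{GL14} deduce from Theorem~\ref{thm:translate}, by comparing widths with lengths of chords,
that the same lower bound holds for reflections about hyperplanes, with equality only for balls.
Hence this result, too, is obtained without symmetrization.
\end{remark}

They also conjecture this bound for reflections about flats of intermediate dimension, which suggests the following.

\begin{problem}
Can the averaging argument of Section~\ref{sec:minima} be adapted to reflections about $i$-flats for $0<i<n-1$?
\end{problem}

\end{document}
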